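# Local rigidity in PGL(3,ℂ) by summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be an ideally triangulated 3-manifold bounded by $\ell$ tori. Bergeron, Falbel, Guilloux, Koseleff and Rouillier proved that the positive solutions of the $\mathrm{PGL}(3,\mathbb C)$ gluing equations form a complex manifold of dimension $2\ell$, with peripheral eigenvalues as local coordinates. We give a short, self-contained proof, in which a summation by parts on the boundary tori replaces the Neumann–Zagier symplectic theory. The argument allows flat tetrahedra, and so also yields the theorem of Menal-Ferrer and Porti on the geometric representation.

**Contents.** 1. Introduction. 2. Ideal triangulation. 3. The representation variety. 4. Summation by parts. 5. Infinitesimal deformations. 6. The complex manifold $\mathcal R(M,\mathcal T^+)$. 7. Example.

## 1. Introduction

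Let $M$ be a compact, connected, oriented 3-manifold whose boundary consists of $\ell\ge1$ tori, and put $\Gamma=\pi_1(M)$. If the interior of $M$ is hyperbolic of finite volume, the irreducible representation $\mathrm{PGL}(2,\mathbb C)\to\mathrm{PGL}(3,\mathbb C)$ turns its holonomy into the *geometric representation* $\rho_0$. Menal-Ferrer and Porti [MP] obtained the following from a vanishing theorem of Matsushima–Murakami type.

**1.1. Theorem.** *The quotient $\mathrm{Hom}(\Gamma,\mathrm{PGL}(3,\mathbb C))/\!/\mathrm{PGL}(3,\mathbb C)$ is smooth of dimension $2\ell$ at $[\rho_0]$.*

The main theorem of Bergeron, Falbel, Guilloux, Koseleff and Rouillier [BFGKR] goes beyond the geometric representation. For any ideal triangulation, it gives smoothness and local coordinates at every solution of the gluing equations whose edge coordinates lie in the upper half-plane. It is Theorem 6.2 below, and our purpose is to simplify its proof.

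The proof in [BFGKR] follows Choi's treatment of $\mathrm{PGL}(2,\mathbb C)$ [C]. A Hermitian form on tangent vectors is shown to be definite, and is then computed from the boundary. The second step is the hard one. It rests on [BFG, §7], which extends [NZ] and [N] by identifying the homology of a complex built from the gluing equations with $H^1(\partial M,\mathbb C^2)$, as a symplectic space. Garoufalidis–Zickert [GZ] and Guilloux [G] extended this theory to $\mathrm{PGL}(n,\mathbb C)$, and [G] deduces local rigidity from it.

We keep the first step and do without that theory. A tangent vector moves a family of flags to first order, so it is already expressed through the variations of some determinants. Substituting these splits the Hermitian form into three sums. One vanishes by the face equations, and the other two by a summation by parts on a torus. We need neither the homology of the gluing complex nor combinatorial formulas for the peripheral holonomy. Apart from linear algebra, Theorem 6.2 uses only the inverse function theorem.

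The determinants are the affine coordinates of Fock and Goncharov [FG]. Their use to cancel terms along faces is known for unipotent boundary holonomy [BFG, GTZ]. Zickert [Z] introduced multivalued versions for general boundary holonomy, but derives his boundary formula from [GZ, G]. What we add is the splitting (9), which treats the multivalued case directly. For Theorem 1.1 we use the partially flat triangulations of [PP], where [BFGKR] passes to a finite cover.

## 2. Ideal triangulation

**2.1.** Fix an ideal triangulation $\mathcal T$ of $M$, that is, a decomposition into $\nu$ truncated tetrahedra. The truncation triangles triangulate $\partial M=S_1\sqcup\dots\sqcup S_\ell$. There are $4\nu$ triangles and $6\nu$ sides, hence $2\nu$ vertices. These vertices correspond to the oriented edges of $\mathcal T$: the edge $ij$ gives its endpoint near $i$. Thus $\mathcal T$ has $2\nu$ oriented edges and $2\nu$ faces.

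Let $\widetilde{\mathcal T}$ be the lift of $\mathcal T$ to the universal cover $\widetilde M$. Its *vertices* are the components of $\partial\widetilde M$.

In a tetrahedron, $(i,j,k,l)$ always denotes a positively oriented ordering of the vertices. The pair $(i,j)$ therefore determines $k$ and $l$, and $\sum_{ij}$ runs over the twelve ordered pairs. The cyclic orders $(j,k,l)$ orient the truncation triangles coherently.

**2.2. Coordinates.** Each tetrahedron carries twelve numbers $z_{ij}\in\mathbb C\setminus\{0,1\}$ and four numbers $z_{ijk}$, subject to
$$z_{ik}=\frac1{1-z_{ij}},\qquad z_{ijk}=-z_{il}z_{jl}z_{kl}.\tag{1}$$
In particular $z_{ij}z_{ik}z_{il}=-1$. One coordinate at each vertex is free, so these data form the manifold $X=(\mathbb C\setminus\{0,1\})^{4\nu}$.

For an oriented edge $e$ of $\mathcal T$, let $g_e$ be the product of the coordinates $z_{ij}$ over all tetrahedron edges $ij$ glued to $e$. For a face $F$ between tetrahedra $T$ and $T'$, let $g_F=z_{ijk}(T)\,z_{ikj}(T')$.

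## 3. The representation variety

**3.1.** The variety $\mathcal R(M,\mathcal T)\subset X$ is defined by the $4\nu$ *gluing equations*
$$g_e=1,\qquad g_F=1.$$

Let $\Lambda$ be $\mathbb C$ or $\mathbb C[\varepsilon]/(\varepsilon^2)$. A solution over the second ring is a point of $\mathcal R(M,\mathcal T)$ together with a Zariski tangent vector. We recall the interpretation by flags from [FG, BFG], with a proof valid over both rings.

A *flag* is a pair consisting of a vector $x\in\Lambda^3$ and a linear form $f$ with $f(x)=0$. Both are non-zero modulo $\varepsilon$ and are taken up to units. Flags $(x_i,f_i)$ are *generic* if $f_i(x_j)$ and $\det(x_i,x_j,x_k)$ are units whenever the indices are distinct. Four generic flags have coordinates
$$z_{ij}=\frac{f_i(x_k)\det(x_i,x_j,x_l)}{f_i(x_l)\det(x_i,x_j,x_k)},\qquad z_{ijk}=\frac{f_i(x_j)f_j(x_k)f_k(x_i)}{f_i(x_k)f_j(x_i)f_k(x_j)}.\tag{2}$$
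The first is the cross-ratio of the concurrent lines $\ker f_i,\ x_ix_j,\ x_ix_k,\ x_ix_l$. This gives the first relation in (1), and the second follows by multiplying out.

A *decoration* is a homomorphism $\rho:\Gamma\to\mathrm{PGL}(3,\Lambda)$ together with a $\rho$-equivariant family of flags $\mathcal F_p$, indexed by the vertices of $\widetilde{\mathcal T}$ and generic on each tetrahedron.

**3.2. Lemma.** *Formulas (2) identify decorations, up to $\mathrm{PGL}(3,\Lambda)$, with solutions over $\Lambda$ of the gluing equations.*

*Proof.* For four generic flags, the points $x_i$ form a projective frame. Once they are fixed, choosing the line $\ker f_i$ amounts to choosing $z_{ij}$. So each solution of (1) comes from four generic flags, unique up to $\mathrm{PGL}(3,\Lambda)$.

For three generic flags, $x_i,x_j,x_k$ and $y=\ker f_i\cap\ker f_j$ form a projective frame, and $\ker f_k$ is then determined by $z_{ijk}$. Hence adjacent tetrahedra can be matched along a face exactly when $g_F=1$, and the matching is unique.

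Now match the tetrahedra successively around an edge $ij$. The monodromy fixes the flags at $i$ and $j$, so it is a diagonal matrix $(d_1,d_2,d_3)$ in the basis $(x_i,y,x_j)$. By (2) the products around the edge telescope, giving $\prod z_{ij}=d_2/d_3$ and $\prod z_{ji}=d_1/d_2$. So the monodromy is trivial exactly when the two edge equations hold.

The 2-complex dual to $\widetilde{\mathcal T}$ is simply connected. A solution therefore develops to a family of flags, unique up to $\mathrm{PGL}(3,\Lambda)$, and this uniqueness provides $\rho$. ∎

**3.3. Peripheral eigenvalues.** Fix a basis $(a_s,b_s)$ of each group $\pi_1(S_s)$. This group fixes a vertex $p$ of $\widetilde{\mathcal T}$ above $S_s$. In a basis adapted to $\mathcal F_p$, the matrix $\rho(a_s)$ is triangular, with diagonal proportional to
$$(1/A_s^*,\ 1,\ A_s).$$
This matrix is a product of finitely many changes of frame, each regular in $z$ and given by the same formula over both rings. Thus $A_s$ and $A_s^*$ are regular functions on $\mathcal R(M,\mathcal T)$, and their values over $\mathbb C[\varepsilon]/(\varepsilon^2)$ give their differentials.

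## 4. Summation by parts

The following is a special case of Riemann's bilinear relation, in discrete form.

**4.1. Lemma.** *Let $S$ be an oriented triangulated torus and $(a,b)$ a basis of $\pi_1(S)$. On the universal cover $\widetilde S$, let $h$ be a function of the vertices and $U$ a function of the unoriented sides. Suppose that each is invariant under $a$ and changes by an additive constant under $b$. Then*
$$\sum_{\Delta}\ \sum_{j\in\Delta}\big(U(jl)-U(jk)\big)\,h(j)=0.$$
*Here $\Delta$ runs over one lift of each triangle of $S$, and $(j,k,l)$ lists its vertices in cyclic order.*

*Proof.* The inner sum does not depend on the lift. It equals $\omega(\partial\Delta)$, where $\omega$ is the 1-cochain $\omega(jk)=U(jk)\,(h(k)-h(j))$.

Work on the cylinder $\widetilde S/\langle a\rangle$, to which $h$ and $U$ descend, and let $D$ be the sum of the chosen triangles. The chain $\partial D$ projects to zero in $S$, so $\partial D=bc-c$ for some finite 1-chain $c$. Then $\partial c$ is finite and $b$-invariant, so it is zero. If $\kappa$ denotes the constant $U\circ b-U$, we get
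$$\omega(\partial D)=\omega(bc)-\omega(c)=\kappa\,h(\partial c)=0.\qquad∎$$

## 5. Infinitesimal deformations

In this section $\Lambda=\mathbb C[\varepsilon]/(\varepsilon^2)$. The logarithmic derivative of a unit is $\delta(r_0+\varepsilon r_1)=r_1/r_0$. We write a tangent vector at $z$ as $z_{ij}(1+\varepsilon\xi_{ij})$.

**5.1. Proposition.** *Let $z$ be any point of $\mathcal R(M,\mathcal T)$, and let $\xi$ be a Zariski tangent vector at $z$ killed by all $dA_s$ and $dA_s^*$. Then*
$$\sum_{T\in\mathcal T}\ \sum_{ij}|\xi_{ij}|^2\,\operatorname{Im}z_{ik}=0.$$

The proof occupies the rest of the section. Take the decoration over $\Lambda$ given by Lemma 3.2, and choose a representative $(x_p,f_p)$ of each flag. Put
$$\alpha_{ij}=\delta f_i(x_j),\qquad \alpha_{ijk}=\delta\det(x_i,x_j,x_k).$$
Note that $\alpha_{ijk}$ is symmetric in its indices. In a tetrahedron of $\widetilde{\mathcal T}$, set $u_{ij}=\alpha_{ij}+\alpha_{ikl}$. By (2),
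$$\xi_{ij}=\alpha_{ik}-\alpha_{il}+\alpha_{ijl}-\alpha_{ijk}=u_{ik}-u_{il}.\tag{3}$$
In particular $\xi_{ij}+\xi_{ik}+\xi_{il}=0$. We compute the following quantity in two ways:
$$E(T)=\sum_{ij}\xi_{ij}\,\bar u_{ij}.$$

**5.2. One tetrahedron.** This is the positivity computation of [C] and [BFGKR, Lemma 6.3]. Differentiating (1) gives $\xi_{ik}=(z_{ik}-1)\xi_{ij}$. By (3), the three terms of $E(T)$ with first index $i$ add up to
$$\xi_{ij}(\bar u_{ij}-\bar u_{il})+\xi_{ik}(\bar u_{ik}-\bar u_{il})=\xi_{ik}\bar\xi_{ij}-\xi_{ij}\bar\xi_{ik}=2\sqrt{-1}\,|\xi_{ij}|^2\operatorname{Im}z_{ik}.$$
This holds for each of the three choices of $j$, so
$$E(T)=\tfrac23\sqrt{-1}\,\sum_{ij}|\xi_{ij}|^2\operatorname{Im}z_{ik}.\tag{4}$$
It remains to show that $\sum_{T\in\mathcal T}E(T)=0$.

**5.3. Deck transformations.** For $\gamma\in\Gamma$, lift $\rho(\gamma)$ to $\hat\gamma\in\mathrm{SL}(3,\Lambda)$. The lift is unique up to a cube root of unity. Define complex numbers $\lambda_p,\mu_p$, depending on $\gamma$, by
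$$x_{\gamma p}\in\mathbb C^\times(1+\varepsilon\lambda_p)\,\hat\gamma x_p,\qquad f_{\gamma p}\in\mathbb C^\times(1+\varepsilon\mu_p)\,f_p\circ\hat\gamma^{-1}.$$
Translating the indices by $\gamma$ then has the effect
$$\alpha_{ij}\mapsto\alpha_{ij}+\mu_i+\lambda_j,\qquad \alpha_{ijk}\mapsto\alpha_{ijk}+\lambda_i+\lambda_j+\lambda_k.\tag{5}$$

By hypothesis $\delta A_s=\delta A_s^*=0$. Since $\hat a_s$ has determinant one, its three diagonal entries lie in $\mathbb C^\times$. Hence
$$\lambda_p=\mu_p=0\quad\text{when $\gamma=a_s$ and $p$ is the vertex chosen in 3.3.}\tag{6}$$

**5.4. Functions on the boundary.** The increments (5) involve several cusps at once. We form combinations that involve at most one.

The group $\Gamma$ acts freely on the oriented edges of $\widetilde{\mathcal T}$. We can therefore choose, for each oriented edge $ij$, a generator $y_{ij}$ of the line $\Lambda x_i$, in such a way that $y_{\gamma(ij)}\in\mathbb C^\times\hat\gamma\,y_{ij}$. Put
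$$\tau_{ij}=\delta(x_i/y_{ij}),\qquad \eta_{ij}=\tfrac12(\tau_{ij}+\tau_{ji}),\qquad m_{ij}=\alpha_{ij}+\alpha_{ji}.$$
Under $\gamma$, the function $\tau_{ij}$ increases by $\lambda_i$. Together with (5), this gives the following table.

| function | defined on | increment under $\gamma$ |
|---|---|---|
| $\tau_{ij}$ | vertices of $\partial\widetilde M$ | $\lambda_i$ |
| $\theta_{ij}=\alpha_{ij}-2\eta_{ij}$ | vertices of $\partial\widetilde M$ | $\mu_i-\lambda_i$ |
| $U_i(jk)=\alpha_{ijk}-\alpha_{ij}-\alpha_{ik}$ | sides of $\partial\widetilde M$ | $\lambda_i-2\mu_i$ |
| $V_i(jk)=m_{jk}-m_{ij}-m_{ik}$ | sides of $\partial\widetilde M$ | $-2\lambda_i-2\mu_i$ |
| $\psi_{ijk}=\alpha_{ijk}-\eta_{ij}-\eta_{jk}-\eta_{ki}$ | faces of $\widetilde{\mathcal T}$ | $0$ |

Restrict the first four functions to the component $p$ of $\partial\widetilde M$ chosen above $S_s$, and pull them back to the universal cover of $S_s$. They change by constants under $b_s$, and by (6) they are invariant under $a_s$. So they, and their complex conjugates, satisfy the hypothesis of Lemma 4.1.

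Formula (3) can be written
$$\xi_{ij}=U_i(jl)-U_i(jk).\tag{7}$$
Put $\zeta_{ij}=\xi_{ij}+\xi_{ji}+\xi_{kl}+\xi_{lk}$. Add the four instances of (3) for the orderings $ijkl$, $jilk$, $klij$ and $lkji$. The terms with three indices cancel, leaving
$$\zeta_{ij}=m_{ik}+m_{jl}-m_{il}-m_{jk}=V_i(jl)-V_i(jk).\tag{8}$$

**5.5. End of the proof.** By the definitions of $\theta$ and $\psi$,
$$u_{ij}=\theta_{ij}+(\eta_{ij}+\eta_{kl})+\psi_{ikl}+(\eta_{ij}+\eta_{ik}+\eta_{il}).$$
The last bracket depends only on $i$, so it contributes nothing to $E(T)$. The first bracket is $\frac12(\tau_{ij}+\tau_{ji}+\tau_{kl}+\tau_{lk})$. Therefore
$$E(T)=\sum_{ij}\xi_{ij}\,\bar\theta_{ij}\;+\;\frac12\sum_{ij}\zeta_{ij}\,\bar\tau_{ij}\;+\;\sum_{j}(\xi_{ij}+\xi_{kj}+\xi_{lj})\,\bar\psi_{ikl}.\tag{9}$$

Sum over the tetrahedra of $\mathcal T$. In the first two sums, the terms with a given first index $i$ make up the contribution of one triangle of $\partial M$. By (7), (8) and the table, this contribution does not depend on the lift.

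- The first sum totals zero, by (7) and Lemma 4.1 applied to $(U,\bar\theta)$ on each torus.
- The second totals zero, by (8) and Lemma 4.1 applied to $(V,\bar\tau)$.
- In the third, $\psi$ is $\Gamma$-invariant, and $\xi_{ij}+\xi_{kj}+\xi_{lj}$ is the logarithmic derivative of $z_{ikl}$. The two contributions of a face $F$ add up to $\bar\psi_F\,\delta g_F=0$.

Hence $\sum_TE(T)=0$, and (4) gives the proposition. ∎

## 6. The complex manifold $\mathcal R(M,\mathcal T^+)$

Let $\mathcal R(M,\mathcal T^+)$ be the open subset of $\mathcal R(M,\mathcal T)$ on which $\operatorname{Im}z_{ij}>0$ for every oriented edge of every tetrahedron. We first check that $2\ell$ gluing equations are redundant. This is the elementary half of the rank computation in [BFG, §7].

**6.1. Lemma.** *Let $z\in\mathcal R(M,\mathcal T)$. On a small ball $\Omega\subset X$ about $z$, define $L=(\log g_e,\log g_F):\Omega\to\mathbb C^{4\nu}$ with $L(z)=0$. Then $L$ takes values in a linear subspace $W$ of dimension $4\nu-2\ell$. In particular, $\mathcal R(M,\mathcal T)$ has dimension at least $2\ell$ at $z$.*

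*Proof.* Assign arbitrary numbers $\lambda,\mu$ to each boundary torus, and hence to each vertex of each tetrahedron. Consider the function
$$\sum_{e=ij}(\mu_i+\lambda_j)\log g_e+\sum_{F=ijk}(\lambda_i+\lambda_j+\lambda_k)\log g_F.$$
In its differential, $d\log z_{ij}$ has coefficient $\mu_i+\lambda_j+(\lambda_i+\lambda_k+\lambda_l)$, which does not depend on $j$. Since $z_{ij}z_{ik}z_{il}=-1$, the differential vanishes, and so does the function.

These relations form a space of dimension $2\ell$. Indeed, if all the coefficients vanish, the four faces of each tetrahedron force $\lambda=0$, and the edges then force $\mu=0$. ∎

**6.2. Theorem** ([BFGKR, Theorem 6.2]). *Let $\mathcal T$ be any ideal triangulation of $M$. Then $\mathcal R(M,\mathcal T^+)$ is a smooth complex manifold of dimension $2\ell$, and*
$$z\mapsto(A_s,A_s^*)_{s=1,\dots,\ell}$$
*is a local biholomorphism from it to $(\mathbb C^\times)^{2\ell}$.*

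*Proof.* Let $z\in\mathcal R(M,\mathcal T^+)$. Shrink $\Omega$ and extend $A_s,A_s^*$ holomorphically to it. The map
$$(L,\ A_1,A_1^*,\dots,A_\ell,A_\ell^*):\ \Omega\to W\times(\mathbb C^\times)^{2\ell}$$
goes between manifolds of the same dimension $4\nu$. A vector in the kernel of its differential at $z$ satisfies the hypothesis of Proposition 5.1. It is zero because every $\operatorname{Im}z_{ik}$ is positive. So the map is a local biholomorphism at $z$, and it carries $\mathcal R(M,\mathcal T)\cap\Omega=L^{-1}(0)$ locally onto $\{0\}\times(\mathbb C^\times)^{2\ell}$. ∎

**6.3. Proof of Theorem 1.1.** Write $G=\mathrm{PGL}(3,\mathbb C)$, and let $\Gamma$ act on $\mathfrak g=\mathfrak{sl}(3,\mathbb C)$ through $\rho_0$. Again $\Lambda=\mathbb C[\varepsilon]/(\varepsilon^2)$.

By [EP], the interior of $M$ decomposes into finitely many convex ideal polyhedra. By [PP, §1], one obtains an ideal triangulation $\mathcal T$ of $M$ by cutting these into non-flat ideal tetrahedra and inserting flat ones, with distinct vertices, between paired faces.

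The vertices of $\widetilde{\mathcal T}$ are the parabolic fixed points in $\mathbb P^1(\mathbb C)$. Identify $\mathbb P^1(\mathbb C)$ with the $\rho_0$-invariant conic, and let $\mathcal F_p^0$ be the point $p$ together with its tangent line. This is a decoration of $\rho_0$, and its coordinates $z^0_{ij}$ are the cross-ratios of the ideal tetrahedra. With the appropriate orientation, they lie in the upper half-plane for non-flat tetrahedra and are real for flat ones.

*Step 1: the restriction $H^1(M,\mathfrak g)\to H^1(\partial M,\mathfrak g)$ is injective.* A cocycle $c$ defines $\rho=(1+\varepsilon c)\rho_0:\Gamma\to\mathrm{PGL}(3,\Lambda)$. Suppose its class restricts to zero. On the stabilizer of a vertex $p$, the representation $\rho$ is then conjugate to $\rho_0$ by some $h_p\equiv1\pmod\varepsilon$. Put $\mathcal F_p=h_p\mathcal F_p^0$ for one vertex in each orbit, and extend equivariantly. This decoration gives a tangent vector $\xi$ at $z^0$ killed by all $dA_s,dA_s^*$.

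By Proposition 5.1, $\xi$ vanishes on every non-flat tetrahedron $T$. So $\mathcal F_p=h_T\mathcal F_p^0$ at the vertices of $T$, for some $h_T\equiv1\pmod\varepsilon$. An element of $\mathrm{PGL}(3,\Lambda)$ is determined by its effect on three generic flags. Hence $h_T$ is constant on each polyhedron, and it agrees on adjacent polyhedra. Its common value conjugates $\rho_0$ to $\rho$, so $c$ is a coboundary.

*Step 2: the tangent space.* Each peripheral group lies in a one-parameter group of regular unipotents, so $\dim H^0(S_s,\mathfrak g)=2$. Duality and $\chi(S_s)=0$ give $\dim H^1(S_s,\mathfrak g)=4$. In the exact sequence
$$H^1(M,\mathfrak g)\to H^1(\partial M,\mathfrak g)\to H^2(M,\partial M,\mathfrak g),$$
the two maps are Poincaré dual through the Killing form. Each therefore has rank $2\ell$, and Step 1 gives $\dim H^1(M,\mathfrak g)=2\ell$.

A regular unipotent fixes only one flag, so $\mathcal F^0$ is the only decoration of $\rho_0$. It follows that the centralizer of $\rho_0$ fixes every $\mathcal F_p^0$, and so is trivial. The space of cocycles, which contains the tangent space of $\mathrm{Hom}(\Gamma,G)$ at $\rho_0$, thus has dimension $2\ell+8$.

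*Step 3: smoothness.* Decorations over $\mathbb C$ are parametrized by $G\times\mathcal R(M,\mathcal T)$, which has dimension at least $2\ell+8$ everywhere by Lemma 6.1. Forgetting the flags gives a regular map to $\mathrm{Hom}(\Gamma,G)$, whose fibre over $\rho_0$ is a single point. So $\mathrm{Hom}(\Gamma,G)$ has dimension at least $2\ell+8$ at $\rho_0$. By Step 2 it is smooth there, of exactly this dimension.

Since $\rho_0$ is irreducible, its orbit is closed [JM, §1]. By Luna's slice theorem [L], a smooth point with closed orbit and trivial stabilizer maps to a smooth point of the quotient, and the dimension drops by $\dim G=8$. ∎

## 7. Example

The figure-eight knot's sister manifold, studied in [BFGKR, §7], has $\nu=2$ and $\ell=1$. Lemma 6.1 says here that the four edge functions have product one, and so do the four face functions. Near a positive solution, the six remaining equations together with $A_1,A_1^*$ form a chart on the 8-dimensional manifold $X$.

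The sign hypothesis cannot be dropped. The same section of [BFGKR] exhibits curves of solutions along which $A_1=A_1^*=1$. Some of them pass through points whose coordinates are all real, and at such points Proposition 5.1 imposes no condition.
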